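\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\sub}{\subseteq}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\diamond$\medskip}

\begin{document}

\title[Definable topologies of arbitrary dimension]{Definable Topologies of Arbitrary Dimension in O-minimal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

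\begin{abstract}
We characterize, in every dimension, the definable topological spaces in an o-minimal expansion of a real closed field that are definably homeomorphic to a definable set with its affine topology. They are exactly the Hausdorff, regular, definably second-countable spaces, as conjectured by And\'ujar Guerrero, and they can be recognized from their two-dimensional subspaces. For a locally definably compact Hausdorff space it suffices that every definable subset have finitely many definably connected components. In expansions of ordered groups, we determine the intervals over which the first characterization remains true.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide which definable topological spaces in an o-minimal structure $\mathcal M$ are \emph{affine}, that is, definably homeomorphic to a definable subset of some $M^k$ with the topology inherited from $M^k$.

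Peterzil and Rosel \cite{PR} did this for bounded one-dimensional Hausdorff spaces in expansions of ordered groups. Such a space is affine if and only if each of its definable subsets has finitely many definably connected components, and also if and only if it is regular and itself has finitely many definably connected components. They asked what happens in higher dimensions. Our answer is the following.

\begin{mainthm}
Let $\mathcal M$ be an o-minimal expansion of a real closed field, and let $(X,\tau)$ be a definable topological space of any dimension. The following are equivalent:
\begin{enumerate}
\item $(X,\tau)$ is affine.
\item $\tau$ is Hausdorff and regular, and for every definable $W\sub M\times X$ with $\tau$-open fibers $W_t$, there is a finite set $G\sub M$ such that $W\setminus(G\times X)$ is open in $M\times X$.
\item $\tau$ is Hausdorff, regular and definably second-countable.
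\item Every definable subspace of $(X,\tau)$ of dimension at most $2$ is affine.
\end{enumerate}
\end{mainthm}

\noindent\emph{Note: When $\mathcal M$ expands the real field, it follows that a definable topological space is affine if and only if it is separable and metrizable.}
\medskip

The equivalence of (1) and (3) is the Definable Urysohn Metrization Conjecture of And\'ujar Guerrero \cite[Conjecture 6.1]{AG}. The number $2$ in (4) is optimal.

We prove two further theorems. Theorem \ref{thm:compact} shows that the first criterion of Peterzil and Rosel holds unchanged, in all dimensions, for locally definably compact Hausdorff spaces. It also supplies a substitute for their second criterion. Theorem \ref{thm:groups} treats expansions of ordered groups: the equivalence of (1) and (3) holds for all spaces contained in powers of an interval $I$ exactly when $I$ carries a definable real closed field. So the field, which is not needed in dimension one, is unavoidable from dimension two on.

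The closest earlier work is that of And\'ujar Guerrero and Thomas \cite{AGT}. Over a field, they show that a one-dimensional Hausdorff space is affine if and only if it contains no definable copy of an interval with the discrete or the lower limit topology. Their examples show that neither this criterion nor the two above suffices in higher dimensions. Other one-dimensional results are in \cite{FK}. In arbitrary dimension, affineness was known for regular spaces with a finite affine atlas (Robson \cite{Ro}, van den Dries \cite[Chapter 10]{vdD}) and for definably separable definable metric spaces (Walsberg \cite{Wa}). Both classes are definably second-countable by \cite{AG}, so both fall under the Main theorem. The thesis \cite{AGthesis} contains an affineness theorem for spaces that are Tychonoff in a definable sense. Here no charts, metric or continuous functions are given, and most of the work goes into constructing such functions.

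\section{Basic notions}

Except in Section \ref{sec:groups}, $\mathcal M=(M;<,+,\cdot,\ldots)$ is an o-minimal expansion of a real closed field. Parameters are allowed in all definitions. We use cell decomposition, dimension theory and definable choice freely \cite{vdD}; in particular, all choices below are made definably. We write $|\cdot|$ for the maximum norm and $\tau^{af}$ for the affine topology. Boxes are bounded and have non-empty interior.

A \emph{definable topological space} is a definable set $X\sub M^n$ with a topology $\tau$ that has a definable family $\{U_b:b\in P\}$ as a basis. For subsets of $X$, topological terms and the operators $\cl$ and $\intr$ refer to $\tau$. The set $M^k\times X$ carries the product of $\tau^{af}$ and $\tau$.

\begin{defn}
(1) Following \cite{AG}, $X$ is \emph{definably second-countable} if it has a definable basis $\{U_b:b\in P\}$ such that, whenever $x\in U_b$,
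\[
\dim\{c\in P: x\in U_c\sub U_b\}=\dim P.
\]

(2) $X$ has the \emph{open fiber property} if for every definable $W\sub M\times X$ with open fibers, $\{t\}\times W_t\sub\intr(W)$ for all but finitely many $t$.
\end{defn}

The open fiber property restates the last condition in clause (2) of the Main theorem. For the affine topology it is familiar; see \cite[Chapter 6]{vdD}. If it fails for $W$, then there are an open interval $I$ and a definable $x:I\to X$ such that
\begin{equation}\label{eq:fail}
(t,x(t))\in W\setminus\intr(W)\quad\text{for all }t\in I.
\end{equation}

A family of sets is \emph{filtered} if the intersection of any two members contains a member. We need the theorem on cofinal curves of And\'ujar Guerrero, Thomas and Walsberg \cite{AGTW}, and the form of first countability that they derive from it.

\begin{fact}\label{fact:cofinal}
If $\{U_b:b\in P\}$ is a non-empty definable filtered family, then there is a definable $\beta:(0,1)\to P$ such that, for each $b\in P$, we have $U_{\beta(t)}\sub U_b$ for all sufficiently small $t$.
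\end{fact}

\begin{lem}
Every definable topological space $X$ has a definable family of open sets $V(x,t)$, for $x\in X$ and $t>0$, which increase with $t$, equal $X$ for $t\ge1$, and form a basis of neighborhoods of $x$ for each fixed $x$.
\end{lem}

\begin{proof}
Name the parameters of a basis $\{U_b:b\in P\}$. For a point $x$ of $X$ in any elementary extension, $\dcl(x)$ is an elementary substructure. Applying Fact \ref{fact:cofinal} there to $\{U_b:x\in U_b\}$ gives a cofinal map defined over $x$. Cofinality is a first-order condition, so compactness gives one definable map $\beta(x,t)$ that works for all $x$. For $t<1$ put $V(x,t)=\bigcup_{0<s\le t}U_{\beta(x,s)}$.
\end{proof}

We fix such a family, use its traces on subspaces, and put
\[
\rho(x,y)=\inf\{t>0:y\in V(x,t)\}.
\]

A \emph{curve} is a definable map $\gamma$ on an interval $(0,\epsilon)$, not necessarily continuous. ``Eventually'' means ``for all sufficiently small values of the parameter''. We write $\gamma\to x$ if $\gamma$ is eventually in each neighborhood of $x$, and we abbreviate $h\circ\gamma$ to $h(\gamma)$. Thus $\gamma\to x$ if and only if $\rho(x,\gamma)\to0$. By o-minimality, a curve is eventually inside or eventually outside any given definable set, and bounded curves in $M^k$ converge.

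If $A$ is definable and $x\in\cl(A)$, then choosing $\gamma(u)\in A\cap V(x,u)$ gives a curve in $A$ converging to $x$. We call this \emph{curve selection}. It implies that a definable map between definable topological spaces is continuous if and only if it preserves limits of curves.

An application of the next lemma will be referred to as \emph{shrinking}.

\begin{lem}
Let $B\sub M^k$ be an open box. Let $Q(a,s)$ be a definable condition which, for each $a\in B$, holds for all sufficiently small $s>0$. Then there are $s_0>0$ and an open box $B'\sub B$ of diameter less than $s_0$ such that $Q(a,s_0)$ holds for all $a\in B'$.
\end{lem}

\begin{proof}
Choose $s(a)>0$ such that $Q(a,s)$ holds for $0<s\le s(a)$. Take a point $a_0$ where this function is continuous, put $s_0=s(a_0)/2$, and let $B'$ be a small box around $a_0$.
\end{proof}

\section{Towards the main theorem}

Throughout this section $(X,\tau)$ is a definable topological space.

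\subsection{Uniform maps}

The central notion is a strong form of continuity, which controls the neighborhoods of the values of a map along with the values themselves.

\begin{defn}
Let $D\sub M^k$ and $f:D\to X$ be definable. For $a\in D$ and $u>0$, put
\[
T_f(a,u)=\bigcup\{V(f(a'),u):a'\in D,\ |a'-a|<u\}.
\]
We say that $f$ is \emph{uniform at $a$} if every neighborhood of $f(a)$ contains $T_f(a,u)$ for some $u$, and hence for all small $u$. We say that $f$ is \emph{uniform} if it is uniform at every point.
\end{defn}

If $f$ is uniform at $a$, then it is continuous at $a$, and for all curves $\alpha$ in $D$ and $\gamma$ in $X$,
\begin{equation}\label{eq:unif}
\alpha\to a\ \text{ and }\ \rho(f(\alpha),\gamma)\to0\quad\Longrightarrow\quad\gamma\to f(a).
\end{equation}
Uniformity is preserved by precomposition with continuous definable maps, and in particular by restriction.

\begin{lem}\label{lem:ofp}
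The following are equivalent:
\begin{enumerate}
\item $X$ has the open fiber property.
\item For every $k\ge1$ and definable $W\sub M^k\times X$ with open fibers, we have $\{a\}\times W_a\sub\intr(W)$ for all $a$ outside a set of dimension less than $k$.
\item Every definable map from an open subset of $M^k$ to $X$, $k\ge 1$, is uniform outside a set of dimension less than $k$.
\item Every definable map from an open interval to $X$ is uniform at some point.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)\Rightarrow(2)$: We use induction on $k$, the case $k=1$ being (1). If (2) fails for $W$, there are an open box $B$ and a definable $x:B\to X$ with $(a,x(a))\in W\setminus\intr(W)$ for all $a\in B$. Write $a=(a',t)$ with $t\in M$. For fixed $a'$, (1) shows that for all but finitely many $t$,
\[
x(a',t)\in\intr\bigcap_{|t'-t|<s}W_{(a',t')}\quad\text{for all small }s.
\]
The exceptional points $a$ form a set of dimension less than $k$. By shrinking, we may assume that $B=B'\times J$, and that a single $s$, larger than the length of $J$, works throughout $B$. Hence $x(a',t)$ lies in the open set
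\[
W'_{a'}=\intr\bigcap_{t'\in J}W_{(a',t')}
\]
for all $(a',t)\in B$. Fix $t\in J$. By induction there are $a'\in B'$, an open box $B''\ni a'$ and an open $U\ni x(a',t)$ with $B''\times U\sub W'$. Then $B''\times J\times U\sub W$, a contradiction.

$(2)\Rightarrow(3)$: Suppose that $f$ is uniform at no point of an open box $B$. By shrinking, we may fix $t_0$ such that, for each $a\in B$, the set $W_a=V(f(a),t_0)$ contains no $T_f(a,u)$. Put $W_a=\emptyset$ for $a\notin B$. By (2), $(a,f(a))\in\intr(W)$ for all $a$ in a smaller box. For such $a$ and all small $s$, we have $V(f(a),s)\sub W_{a'}$ whenever $|a'-a|<s$. Shrinking again gives $s_0$ and an open box $B'$ with $V(f(a),s_0)\sub W_{a'}$ for all $a,a'\in B'$. So $T_f(a',u)\sub W_{a'}$ for $a'\in B'$ and small $u$, a contradiction.

$(3)\Rightarrow(4)$ is clear.

$(4)\Rightarrow(1)$: Suppose that $W$ and $x:I\to X$ satisfy \eqref{eq:fail}. By (4), the definable set of points where $x$ is not uniform contains no interval, so we may assume that $x$ is uniform. By shrinking, there are an interval $J$ and $s_0$ larger than its length such that $T_x(t,s_0)\sub W_t$ for all $t\in J$. Then $J\times V(x(t'),s_0)\sub W$ for any $t'\in J$, contradicting \eqref{eq:fail}.
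\end{proof}

\begin{lem}\label{lem:sc}
If $X$ is definably second-countable, then it has the open fiber property. The same holds if $M=\mathbb R$ and $X$ is second-countable.
\end{lem}

\begin{proof}
Suppose that $W$ and $x:I\to X$ satisfy \eqref{eq:fail}. Given a definable basis $\{U_b:b\in P\}$, consider
\[
E=\{(t,b)\in I\times P:x(t)\in U_b\sub W_t\}.
\]
For fixed $b$, only finitely many $t$ satisfy $(t,b)\in E$. Otherwise these $t$ would include an open interval $J$, and $J\times U_b\sub W$ would contradict \eqref{eq:fail}. Hence $\dim E\le\dim P$. But if the basis witnesses definable second-countability, then each fiber $E_t$ has dimension $\dim P$, so $\dim E=\dim P+1$.

In a second-countable space, every basis contains a countable basis. So in that case $I$ would be a countable union of finite sets, which is impossible in $\mathbb R$.
\end{proof}

\subsection{The topology at generic points}

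In this subsection we assume that $X$ is Hausdorff and has the open fiber property.

\begin{lem}\label{lem:frontier}
Let $B\sub M^k$ be a closed box, $k\geq 1$, and let $f:B\to X$ be a uniform definable injection. If $A\sub X\setminus f(B)$ is definable and $f(B)\sub\cl(A)$, then $\dim A>k$.
\end{lem}

\begin{proof}
For $y\in A$ put $\mu(y)=\inf_{b\in B}\rho(f(b),y)$. If $\mu(y)=0$, there is a curve $\alpha$ in $B$ with $\rho(f(\alpha),y)\to0$. It converges to some $b\in B$, so by \eqref{eq:unif} the constant curve $y$ converges to $f(b)\neq y$, which is impossible. Thus $\mu(y)>0$, and we can choose $r(y)\in B$ with $\rho(f(r(y)),y)<2\mu(y)$. Let
\[
W=\{(b,x)\in M^k\times X:x\notin\cl(r^{-1}(b))\}.
\]

Given $b\in B$, take a curve $\gamma$ in $A$ converging to $f(b)$. Then
\[
\rho(f(r(\gamma)),\gamma)<2\rho(f(b),\gamma)\to0.
\]
If $b'$ is the limit of $r(\gamma)$, then $\gamma\to f(b')$ by \eqref{eq:unif}, so $b'=b$. The curve $(r(\gamma),\gamma)$ therefore converges to $(b,f(b))$. It avoids $W$, so $(b,f(b))\notin\intr(W)$.

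By Lemma \ref{lem:ofp}(2), $f(b)\in\cl(r^{-1}(b))$ for all $b\in B$ outside a set of dimension less than $k$. For these $b$ the fiber $r^{-1}(b)$ is infinite, since $f(b)\notin A$. Hence $\dim A\ge k+1$.
\end{proof}

We call $S\sub X$ a \emph{uniform $k$-cell} if there is a uniform definable map $f:M^k\to X$ that is a homeomorphism onto $(S,\tau)$. Every point is a uniform $0$-cell.

\begin{lem}\label{lem:generic}
Let $Z\sub X$ be definable of dimension $k\ge0$. There are pairwise disjoint uniform $k$-cells $S_1,\ldots,S_l\sub Z$, each $\tau$-open in $Z$, with $\dim(Z\setminus\bigcup_iS_i)<k$.
\end{lem}

\begin{proof}
If $k=0$, take the points of $Z$. Let $k>0$. Decompose $Z$ into cells, and for each $k$-dimensional cell $C$ fix a definable $\tau^{af}$-homeomorphism $f_C:M^k\to C$. Consider three definable sets:
\begin{itemize}
\item $D_1$, the set of points $f_C(a)$ such that $f_C:M^k\to X$ is not uniform at $a$;
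\item $D_2$, the set of discontinuities of the identity map $(Z,\tau)\to(Z,\tau^{af})$;
\item $D_3$, the union of the $\tau^{af}$-frontiers of the cells.
\end{itemize}
We have $\dim D_3<k$, and $\dim D_1<k$ by Lemma \ref{lem:ofp}(3).

Suppose that $\dim D_2=k$. Then $f(B)\sub D_2\setminus D_1$ for some $f=f_C$ and some open box $B$. For each $a\in B$ and all small $s$,
\[
f(a)\in\cl\{z\in Z:|z-f(a)|\ge s\}.
\]
By shrinking, a single $s$ works on a closed box $B'\sub B$, which we take so small that $f(B')$ has diameter less than $s$. Then $f(B')\sub\cl(Z\setminus f(B'))$, and Lemma \ref{lem:frontier} gives $\dim Z>k$. Hence $\dim D_2<k$.

Refine the decomposition so that it partitions the $D_j$, and let $S_1,\ldots,S_l$ be the new $k$-dimensional cells in $Z$. They avoid all the $D_j$. Each $S_i$ is $\tau^{af}$-open in the old cell containing it, and so, since it avoids $D_3$, it is $\tau^{af}$-open in $Z$. Since it avoids $D_2$, it is also $\tau$-open in $Z$. Finally, take a definable $\tau^{af}$-homeomorphism $M^k\to S_i$. It is uniform because $S_i$ avoids $D_1$, and its inverse is $\tau$-continuous because $S_i$ avoids $D_2$.
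\end{proof}

\subsection{Attaching a cell}

\begin{thm}\label{thm:attach}
Assume that $X$ is Hausdorff and regular. If $S\sub X$ is a closed uniform $k$-cell and $Y=X\setminus S$ is affine, then $X$ is affine.
\end{thm}

We first build a possibly discontinuous map on $Y$ that detects convergence to the points of $S$. We then make it continuous by averaging, in the spirit of Dugundji's extension theorem \cite{Du}. The last step, which multiplies an embedding of $Y$ by a function vanishing on $S$, is the usual device in embedding theorems such as \cite{Ro} and \cite[Chapter 10]{vdD}.

\begin{proof}
Let $f:M^k\to S$ be a uniform definable homeomorphism. We may assume that $Y\ne\emptyset$, and we identify $(Y,\tau)$ with a bounded definable subset of $M^m$ with its affine topology. Write $B_Y(y,\delta)=\{y'\in Y:|y'-y|<\delta\}$. Define $e:X\to[0,1]$ by $e=0$ on $S$ and
\[
e(y)=\sup\{\delta\in(0,1]:\cl(B_Y(y,\delta))\sub Y\}\quad\text{for }y\in Y.
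\]

\claim{1} \emph{The function $e$ is continuous on $X$, and it is positive and $1$-Lipschitz on $Y$.}

\pf Positivity follows from regularity, since $Y$ is open. The Lipschitz bound follows from $B_Y(y',\delta-|y-y'|)\sub B_Y(y,\delta)$. Let $\gamma$ be a curve in $Y$ converging to a point of $S$, and let $\delta>0$. Since $Y$ is bounded, $\gamma$ also has an affine limit in $M^m$. So for all small $u$, the ball $B_Y(\gamma(u),\delta)$ contains a tail of $\gamma$, and its closure meets $S$. Thus $e(\gamma)\le\delta$ eventually, which proves continuity at the points of $S$. \epf

For $R,u>0$, put $K_R=[-R,R]^k$ and $E(R,u)=\bigcup_{a\in K_R}V(f(a),u)$.

\claim{2} \emph{For every $R>0$ there is $u>0$ with $S\cap\cl(E(R+1,u))\sub f(K_{R+2})$.}

\pf Otherwise there is a curve $\beta$ in $M^k\setminus K_{R+2}$ with $f(\beta(u))\in\cl(E(R+1,u))$. For $v>0$ choose $\alpha(u,v)\in K_{R+1}$ such that
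\[
V(f(\beta(u)),v)\cap V(f(\alpha(u,v)),u)\neq\emptyset,
\]
and let $a=\lim_{u\to0}\lim_{v\to0}\alpha(u,v)\in K_{R+1}$.

Let $U$ be an open neighborhood of $f(a)$, and take $s$ with $T_f(a,s)\sub U$. For each sufficiently small $u<s$, we have $|\alpha(u,v)-a|<s$ for all small $v$. For these $v$ the set $V(f(\beta(u)),v)$ meets $U$. Hence $f(\beta)$ is eventually in $\cl(U)$. By regularity $f(\beta)\to f(a)$, and so $\beta\to a$. This is impossible, since $\beta$ stays outside $K_{R+2}$. \epf

\claim{3} \emph{There are definable maps $r:Y\to M^k$ and $d:Y\to[0,1]$ such that, for every $a\in M^k$ and every curve $\gamma$ in $Y$,}
\[
\gamma\to f(a)\iff r(\gamma)\to a\ \text{ and }\ d(\gamma)\to0.
\]

\pf By Claim 2, choose $\epsilon(R)>0$ with $S\cap\cl(E(R+1,2\epsilon(R)))\sub f(K_{R+2})$. Take $R_0>0$ such that $\epsilon$ is continuous on $[R_0,\infty)$. For $y\in Y$ let
\[
\phi(y)=\inf\{R\ge R_0:y\in E(R,\epsilon(R))\},
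\]
with $\phi(y)=R_0$ if the set is empty. Choose $r(y)\in K_{\phi(y)+3}$ such that
\[
d(y):=\rho(f(r(y)),y)<e(y)+\inf\{\rho(f(b),y):b\in K_{\phi(y)+3}\}.
\]
The implication from right to left is \eqref{eq:unif}.

Suppose that $\gamma\to f(a)$, and let $R_a=\max(R_0,|a|)$. Eventually $\gamma$ lies in $E(R_a,\epsilon(R_a))$, so $\phi(\gamma)$ has a limit $R_1\in[R_0,R_a]$. Moreover, there is a curve $R(u)\to R_1$ in $[R_0,\infty)$ such that, eventually,
\[
\gamma(u)\in E(R(u),\epsilon(R(u)))\sub E(R_1+1,2\epsilon(R_1)).
\]
By the choice of $\epsilon$ we get $|a|\le R_1+2$. So $a\in K_{\phi(\gamma)+3}$ eventually, and therefore
\[
d(\gamma)<e(\gamma)+\rho(f(a),\gamma)\to0.
\]
The curve $r(\gamma)$ is eventually bounded, so it has a limit $a'$. By \eqref{eq:unif}, $\gamma\to f(a')$, and hence $a'=a$. \epf

\claim{4} \emph{There is a continuous definable $\lambda:Y\to M_{>0}$ with the following property. If $\gamma,\gamma'$ are curves in $Y$ with $|\gamma-\gamma'|<\lambda(\gamma)$, and $a\in M^k$, then $\gamma\to f(a)$ if and only if $\gamma'\to f(a)$.}

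\pf Fix a definable homeomorphism $h:M^{k+1}\to(-1,1)^{k+1}$, and put $g=h\circ(r,d)$ and $p_a=h(a,0)$. By Claim 3, a curve $\gamma$ in $Y$ converges to $f(a)$ if and only if $g(\gamma)\to p_a$. This has two consequences, since a failure of either would yield, by definable choice, a curve violating the equivalence:
\begin{itemize}
\item[(i)] For each $\eta>0$ there is an open $U\ni f(a)$ such that $|g-p_a|<\eta$ on $U\cap Y$.
\item[(ii)] For each definable open $U\ni f(a)$ there is $\eta>0$ such that $|g(y)-p_a|<\eta$ implies $y\in U$.
\end{itemize}

For $y\in Y$, let $\Gamma(y)=\bigcap_{\delta>0}\cl^{af}(g(B_Y(y,\delta)))$, with closures taken in $M^{k+1}$. We show that for all curves $\gamma_0$ in $Y$ and $\sigma$ with $\sigma(u)\in\Gamma(\gamma_0(u))$,
\begin{equation}\label{eq:cluster}
\gamma_0\to f(a)\iff\sigma\to p_a.
\end{equation}
If $\eta,U$ are as in (i) and $\gamma_0(u)\in U$, then $|\sigma(u)-p_a|\le\eta$. This gives one direction. If $U,\eta$ are as in (ii) and $|\sigma(u)-p_a|<\eta$, then every ball around $\gamma_0(u)$ meets $U$, so $\gamma_0(u)\in\cl(U)$. By regularity, this gives the other direction.

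For each $y\in Y$ choose $\delta(y)\in(0,e(y)/2)$ such that every point of $g(B_Y(y,\delta(y)))$ is within $e(y)$ of a point of $\Gamma(y)$. This is possible: otherwise there would be a curve $\gamma\to y$ with $g(\gamma)$ staying at distance at least $e(y)$ from $\Gamma(y)$, whereas the bounded curve $g(\gamma)$ has a limit in $\Gamma(y)$.

Let $\gamma_0,\gamma$ be curves in $Y$ with $|\gamma-\gamma_0|<\delta(\gamma_0)$, and suppose that one of them converges to $f(a)$. By Claim 1, $e(\gamma_0)\le2e(\gamma)$, so in either case $e(\gamma_0)\to0$. We can therefore choose $\sigma(u)\in\Gamma(\gamma_0(u))$ with $|\sigma-g(\gamma)|\to0$. Now $\sigma\to p_a$ if and only if $g(\gamma)\to p_a$. By \eqref{eq:cluster} and Claim 3, both $\gamma_0$ and $\gamma$ converge to $f(a)$.

Finally, put
\[
\lambda(y)=\sup\{\delta(y_0)-|y-y_0|:y_0\in Y\}.
\]
This function is $1$-Lipschitz, and $\lambda(y)\geq\delta(y)>0$. If $|y-y'|<\lambda(y)$, then $y$ and $y'$ lie in a common ball $B_Y(y_0,\delta(y_0))$. So for $\gamma,\gamma'$ as in the claim, there is a curve $\gamma_0$ such that the previous paragraph applies to both $(\gamma_0,\gamma)$ and $(\gamma_0,\gamma')$. \epf

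\claim{5} \emph{There is a continuous definable $H:X\to M^{k+2}$ with $H(f(a))=(a,|a|,0)$ for all $a$, such that every curve $\gamma$ in $X$ with $H(\gamma)\to H(f(a))$ converges to $f(a)$.}

\pf Let $H_0=(r,|r|,d)$, and decompose $Y$ into cells $C_1,\ldots,C_l$ on each of which $H_0$ is continuous. Some coordinate projection $q_i$ maps $C_i$ homeomorphically onto an open cell. So $\pi_i=(q_i|_{C_i})^{-1}\circ q_i$ is a continuous retraction of the open set $q_i^{-1}(q_i(C_i))$ onto $C_i$. The sets
\[
O_i=\{y\in Y\cap q_i^{-1}(q_i(C_i)):|\pi_i(y)-y|<\lambda(y)\}\supseteq C_i
\]
form an open cover of $Y$. Take a continuous definable partition of unity $\psi_1,\ldots,\psi_l$ on $Y$ such that the support of $\psi_i$ in $Y$ is contained in $O_i$ \cite[Chapter 6]{vdD}. Define $H$ on $S$ as prescribed, and on $Y$ by
\[
H(y)=\sum_{i:\,y\in O_i}\psi_i(y)\,H_0(\pi_i(y)).
\]
The restrictions of $H$ to $S$ and to the open set $Y$ are continuous. Suppose that a curve $\gamma$ in $Y$ converges to $f(a)$. For each $i$ such that $\gamma$ is eventually in $O_i$, Claim 4 gives $\pi_i(\gamma)\to f(a)$, and then Claim 3 gives $H_0(\pi_i(\gamma))\to(a,|a|,0)$. Hence $H(\gamma)\to H(f(a))$, and $H$ is continuous.

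Conversely, suppose that $H(\gamma)\to(a,|a|,0)$. If $\gamma$ is eventually in $S$, then clearly $\gamma\to f(a)$. Otherwise it is eventually in $Y$, and for some $i$ we eventually have $\psi_i(\gamma)\ge1/l$. The last two coordinates of $H_0$ are non-negative. It follows that $d(\pi_i(\gamma))\to0$ and that $r(\pi_i(\gamma))$ is eventually bounded, with some limit $a'$. By Claims 3 and 4, $\gamma\to f(a')$. The continuity of $H$ forces $a'=a$. \epf

We can now write down the embedding $\Phi:X\to M^{k+3+m}$:
\[
\Phi(y)=(H(y),\,e(y),\,e(y)y)\ \text{ for }y\in Y,\qquad\Phi(z)=(H(z),0,0)\ \text{ for }z\in S.
\]
It is injective. It is continuous by Claims 1 and 5 and the boundedness of $Y$. Suppose that $\Phi(\gamma)\to\Phi(x)$. If $x\in S$, then $\gamma\to x$ by Claim 5. If $x\in Y$, then $e(\gamma)\to e(x)>0$, so $\gamma$ is eventually in $Y$, and dividing the last $m$ coordinates by $e(\gamma)$ gives $\gamma\to x$. Thus $\Phi$ is a homeomorphism onto its image.
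\end{proof}

\section{The main theorems}

\subsection{Proof of the Main theorem}

$(1)\Rightarrow(3)$: The traces of open boxes, indexed by their endpoints, witness that an affine topology is definably second-countable.

$(3)\Rightarrow(2)$: This is Lemma \ref{lem:sc}.

$(2)\Rightarrow(1)$: Among the definable open affine subspaces of $X$, which include $\emptyset$, choose $Y$ such that $Z=X\setminus Y$ has least dimension. Suppose that $Z\neq\emptyset$, and take $S_1,\ldots,S_l\sub Z$ from Lemma \ref{lem:generic}. Each set $Y_i=Y\cup S_1\cup\dots\cup S_i$ is open, because its complement is closed in the closed set $Z$. In particular, $S_i$ is a closed uniform cell of the regular Hausdorff space $Y_i$, with complement $Y_{i-1}$. By Theorem \ref{thm:attach} and induction on $i$, the space $Y_l$ is affine. But $\dim(X\setminus Y_l)<\dim Z$, a contradiction. Hence $Y=X$.

$(1)\Rightarrow(4)$ is clear.

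$(4)\Rightarrow(2)$: We have seen that affine spaces satisfy (2). So it suffices to show that any failure of (2) already occurs in a subspace of dimension at most $2$.

If distinct points $x,y$ have no disjoint neighborhoods, choose $\gamma(u)\in V(x,u)\cap V(y,u)$. Then $\{x,y\}\cup\operatorname{im}\gamma$ is not Hausdorff.

If $X$ is not regular, there are a point $x$ and a definable open $U\ni x$ such that we can choose $\beta(u)\in\cl(V(x,u))\setminus U$ for all $u>0$. Choose $\eta(u,v)\in V(x,u)\cap V(\beta(u),v)$. In the subspace $X'=\{x\}\cup\operatorname{im}\beta\cup\operatorname{im}\eta$, the point $\beta(u)$ is still in the closure of $V(x,u)\cap X'$. So $X'$ is not regular.

If $W$ and $x:I\to X$ satisfy \eqref{eq:fail}, choose for $t\in I$ and $u>0$ a point $\eta(t,u)\in V(x(t),u)$ that lies outside $W_{t'}$ for some $t'$ with $|t'-t|<u$. Put $X'=\operatorname{im}x\cup\operatorname{im}\eta$. Then $W\cap(M\times X')$ and $x$ satisfy \eqref{eq:fail} in $X'$. \qed

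\begin{cor}
Let $\mathcal M$ expand the real field. A definable topological space is affine if and only if it is separable and metrizable.
\end{cor}

\begin{proof}
Subspaces of $\mathbb R^k$ are separable and metrizable. Conversely, a separable metrizable space is Hausdorff, regular and second-countable, so Lemma \ref{lem:sc} gives clause (2) of the Main theorem.
\end{proof}

\subsection{Locally compact spaces}

Following Johnson \cite{Jo}, a definable $K\sub X$ is \emph{definably compact} if every definable filtered family of non-empty relatively closed subsets of $K$ has a common point. The space $X$ is \emph{locally definably compact} if every point has a definably compact neighborhood. A definable set is \emph{definably connected} if it has no non-empty proper definable relatively clopen subset. The space $X$ is \emph{locally definably connected} if every point has a basis of definably connected neighborhoods.

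\begin{thm}\label{thm:compact}
Let $(X,\tau)$ be a Hausdorff, locally definably compact definable topological space of any dimension. The following are equivalent:
\begin{enumerate}
\item $(X,\tau)$ is affine.
\item $X$ is a finite union of definable sets on each of which $\tau$ and $\tau^{af}$ agree.
\item Every definable subset of $X$ has finitely many definably connected components.
\item $X$ is locally definably connected and has no infinite discrete definable subset.
\item Every definable subspace of dimension at most $1$ is affine.
\item Every definable map from an open interval to $X$ is continuous at all but finitely many points.
\end{enumerate}
\end{thm}

By the theorem of \cite{AGT} quoted in the introduction, (5) says that $X$ contains no definable copy of an interval with the discrete or the lower limit topology.

The proof uses an analogue of the shadows of \cite{PR}. For a definable map $x:I\to X$ on an open interval, put
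\[
\Sigma_x(t)=\bigcap_{u>0}\cl(T_x(t,u)).
\]
This set does not change when $I$ is replaced by an open subinterval containing $t$.

\begin{lem}\label{lem:shadow}
Let $X$ be regular and let $x:I\to X$ be definable.
\begin{enumerate}
\item Let $O\sub X$ be definable and open. For all but finitely many $t$ with $x(t)\in O$, we have $T_x(t,u)\sub O$ for small $u$.
\item Let $w:I\to X$ be definable, with $w(t)\in\Sigma_x(t)$ for all $t$. Then a left or right limit of $x$ at a point of $I$ is also the corresponding one-sided limit of $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise the exceptional points include an interval. By shrinking, there are a subinterval $J$ and $s_0$ with $V(x(t),s_0)\sub O$ for all $t\in J$. Then no point of $J$ is exceptional.

(2) Suppose that $x(t')\to z$ as $t'$ tends to $t$ from one side, and let $O\ni z$ be definable and open. By (1), $w(t')\in\cl(O)$ for all $t'$ close enough to $t$ on that side. By regularity, $w(t')\to z$.
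\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $K$ be definably compact. A curve in $K$ converges to any common point of the closures in $K$ of its tails. By curve selection, $K$ is therefore closed. It follows that $X$ is regular. Indeed, let $U\ni z$ be definable and open. For small $t$, the closed sets $\cl(V(z,t))\setminus U$ lie in a definably compact neighborhood of $z$. They have no common point, as $X$ is Hausdorff, so one of them is empty.

$(1)\Rightarrow(2)$ holds because a definable bijection is piecewise a $\tau^{af}$-homeomorphism. Under (2), every definable set is a finite union of definably connected sets, which gives (3). Under (3), discrete definable sets are finite, and the finitely many components of each $V(z,t)$ are open; this gives (4). The implication $(1)\Rightarrow(5)$ is clear, and $(5)\Rightarrow(6)$ is the monotonicity theorem. Two implications remain.

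\smallskip
$(6)\Rightarrow(1)$: By the Main theorem and Lemma \ref{lem:ofp}, it is enough to rule out a definable $x:I\to X$ that is nowhere uniform. Passing to a subinterval, we may assume that $x$ is continuous and maps into the interior of a definably compact set $K$. By Lemma \ref{lem:shadow}(1), we may also assume that
\begin{equation}\label{eq:inK}
\text{for every }t\in I,\quad\cl(T_x(t,u))\sub K\ \text{ for small }u.
\end{equation}
For each $t$ there is a definable open $U\ni x(t)$ such that all the sets $\cl(T_x(t,u))\setminus U$ are non-empty. By definable compactness, we can choose $w(t)\in\Sigma_x(t)\setminus\{x(t)\}$. By (6), $w$ is continuous at some $t$. There Lemma \ref{lem:shadow}(2) gives $w(t)=x(t)$, a contradiction.

\smallskip
$(4)\Rightarrow(6)$: We first observe:
\begin{itemize}
\item[$(*)$] No definable $w:I\to X$ is discontinuous from both sides at every point.
\end{itemize}
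For such a map, o-minimality would give, for each $t$ and all small $s$, that $w(t')\notin V(w(t),s)$ whenever $0<|t'-t|<s$. By shrinking, $w$ would map a subinterval injectively onto a discrete set.

Suppose that $x:I\to X$ has infinitely many discontinuities. By $(*)$, after passing to a subinterval and possibly reversing it, $x$ is everywhere right-continuous and nowhere left-continuous. By right-continuity, we may assume that $x$ maps into the interior of a definably compact set $K$, and then that \eqref{eq:inK} holds. The left limit $y(t)$ of $x$ at $t$ exists and differs from $x(t)$. By shrinking, we may fix $s_0$ such that the sets $U_t=V(x(t),s_0)$ satisfy
\[
y(t)\notin\cl(U_t)\qquad\text{and}\qquad x(t')\notin U_t\ \text{ for all }t'<t\text{ in }I.
\]
Write $\partial U_t=\cl(U_t)\setminus U_t$.

We claim that for all but finitely many $t$, every $T_x(t,u)$ meets $\partial U_t$. If not, shrinking gives an interval $J$ and $u_0$ larger than its length such that $T_x(t,u_0)\cap\partial U_t=\emptyset$ for all $t\in J$. Fix $t_0\in J$ and a definably connected neighborhood $C\sub V(x(t_0),u_0)$ of $x(t_0)$. By right-continuity, $x(t)\in C$ for some $t>t_0$ in $J$. Since $C\sub T_x(t,u_0)$, the set $C\cap U_t$ is clopen in $C$. It contains $x(t)$ but not $x(t_0)$, which is impossible.

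By the claim and \eqref{eq:inK}, on a subinterval we can choose $w(t)\in\Sigma_x(t)\cap\partial U_t$. This point differs from both $x(t)$ and $y(t)$. By Lemma \ref{lem:shadow}(2), these are the right and left limits of $w$ at $t$. This contradicts $(*)$.
\end{proof}

\subsection{Expansions of ordered groups}\label{sec:groups}

In this subsection $\mathcal M$ is only assumed to be an o-minimal expansion of an ordered group. Let $I$ be an open interval, bounded or not. We say that $I$ \emph{carries a field} if there is a definable real closed field with universe $I$ and ordering $<$.

Fix $c<c'$ in $I$ and put $p=(c,c)$. The \emph{cone over $I$} is the set $\{p\}\cup(I\times(c,c'))$. Its basic open sets are the open boxes in $I\times(c,c')$ and the sets $\{p\}\cup(I\times(c,t))$ for $c<t<c'$.

\begin{thm}\label{thm:groups}
The following are equivalent:
\begin{enumerate}
\item $I$ carries a field.
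\item For every $n$, every Hausdorff, regular, definably second-countable definable topological space with universe contained in $I^n$ is affine.
\item The cone over $I$ is affine.
\end{enumerate}
\end{thm}

We use the following dichotomy, which combines \cite{LP} and \cite{PS}; see also \cite{Pe}.

\begin{fact}\label{fact:dich}
Either some open interval carries a field, or an elementary extension of $\mathcal M$ is a reduct of an ordered vector space over an ordered division ring, with the same order and addition.
\end{fact}

We also need the well-known stable embeddedness of intervals (compare \cite{PS}), and we recall its proof.

\begin{lem}\label{lem:stable}
Every definable family of subsets of $I^n$ can be definably parametrized by a subset of a power of $I$.
\end{lem}

\begin{proof}
Name the elements of $M$ and work in a sufficiently saturated extension. By compactness, it suffices to show that every definable subset of $I^n$ is definable with parameters from $I$. By cell decomposition and induction on $n$, it suffices to treat the graph of a partial function $h:I^{n-1}\to I$, defined over a tuple $b$. Choose a finite $C\sub I$ that minimizes $\dim(b/C)$. For $x$ in the domain of $h$, we have $\dim(b/Cx\,h(x))=\dim(b/Cx)$, so $h(x)\in\dcl(Cx)$. By saturation, $h$ agrees piecewise with finitely many $C$-definable functions. The pieces are definable subsets of $I^{n-1}$, and the induction hypothesis applies to them.
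\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
$(1)\Rightarrow(2)$: Let $\mathcal I$ be the structure on $I$ whose relations are all the $\mathcal M$-definable subsets of powers of $I$. It is an o-minimal expansion of a real closed field. By Lemma \ref{lem:stable}, a space $X$ as in (2) is a definable topological space in $\mathcal I$. The proof of Lemma \ref{lem:sc} uses only dimension and definable choice, so $X$ has the open fiber property in $\mathcal M$, and hence in $\mathcal I$. Now apply the Main theorem in $\mathcal I$.

$(2)\Rightarrow(3)$: The cone is Hausdorff and regular. Index the boxes by their four endpoints, and the basic neighborhoods of $p$ by $t$ and three dummy variables. The disjoint union of these two families witnesses definable second-countability.

$(3)\Rightarrow(1)$: Let $g$ be a definable embedding of the cone in $M^k$, with $g(p)=0$. For every $x\in I$ we have $g(x,t)\to0$ as $t\to c^+$.

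Suppose that the second case of Fact \ref{fact:dich} holds, and pass to that extension. Definable maps in ordered vector spaces are piecewise affine. So on some box $J\times(c,c'')$ we have $g(x,t)=\lambda x+\mu t+\nu$, where $\lambda,\mu$ are tuples of scalars. Letting $t\to c^+$ gives $\lambda x+\mu c+\nu=0$ for all $x\in J$. Hence $\lambda=0$, contradicting the injectivity of $g$.

So some interval $F$ carries a field, and after a translation $0\in F$. By continuity at $p$, for some $t$ the map $x\mapsto g(x,t)$ is an injection of $I$ into $F^k$. By monotonicity, finitely many points cut $I$ into consecutive open intervals $I_1,\ldots,I_l$, on each of which some coordinate of this map is a monotone bijection onto an open subinterval of $F$. Using the field operations, we obtain increasing definable bijections of $I_j$ onto the interval $(j-1,j)$ of the field $F$. They combine into an increasing definable bijection of $I$ onto the interval $(0,l)$ of $F$, and hence onto $F$. So $I$ carries a field.
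\end{proof}

\subsection{Examples}

The following spaces show that the hypotheses above cannot be dropped. Those in the first three examples are classical, and we regard them as definable in the real field. Counterexamples of the first two kinds were given in the o-minimal setting in \cite{AGT}.

\begin{example}
The bow-tie space is the closed upper half-plane $X$, with affine neighborhoods off the axis and with the basic neighborhoods
\[
\{(a,0)\}\cup\{(x,y):|x-a|<t,\ 0\le y<t|x-a|\}
\]
at $(a,0)$. It is Hausdorff, regular and connected. The axis and its complement both carry the affine topology. So every definable subset has finitely many definably connected components, and by \cite{PR} every one-dimensional definable subspace is affine.

However, the open sets $W_t=X\setminus(\{t\}\times(0,\infty))$ and the map $x(t)=(t,0)$ satisfy \eqref{eq:fail}, so $X$ is not affine. Thus $2$ cannot be replaced by $1$ in the Main theorem, and local compactness cannot be weakened to regularity in Theorem \ref{thm:compact}.
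\end{example}

\begin{example}
Give the closed upper half-plane its affine neighborhoods at all points except the origin. At the origin use the sets $\{(0,0)\}\cup((-t,t)\times(0,t))$. This space is Hausdorff, and it is definably second-countable for the same reason as the cone. It is not regular, so regularity cannot be omitted from the Main theorem.
\end{example}

\begin{example}
The square $[0,1]^2$ with the lexicographic order topology is compact, Hausdorff, connected and locally connected, but its subset $[0,1]\times\{1/2\}$ is discrete. The lexicographically ordered space $[0,1]\times\{0,1\}$ is compact and Hausdorff and has no infinite discrete definable subset, but it is not locally definably connected. So both parts of clause (4) of Theorem \ref{thm:compact} are needed.
\end{example}

\begin{example}
In $(\mathbb R;<,+)$, consider $\{p\}\cup([0,1]\times(0,1])$, where the basic neighborhoods of $p$ are the sets $\{p\}\cup([0,1]\times(0,t))$. This bounded space is semialgebraically homeomorphic to a closed triangle. It contains a definable copy of the cone over $(0,1)$, so by Theorem \ref{thm:groups} it is not affine in $(\mathbb R;<,+)$.
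\end{example}

\subsection{Closing comments}

\begin{enumerate}
\item An affine space of dimension $d$ over a real closed field embeds definably in $M^{2d+1}$: triangulate it and place the vertices on the moment curve. So the embeddings in the Main theorem can be taken into $M^{2d+1}$, in agreement with the embedding of one-dimensional spaces into $M^3$ in \cite{PR}.
\item Over an interval that carries no field, Theorem \ref{thm:groups} shows that separation axioms and second-countability do not characterize affineness in dimension two or more. We do not offer another characterization there. One would have to exclude collapsing, as in the cone, as well as global obstructions such as Eleftheriou's non-affine semilinear group \cite{El}.
\end{enumerate}

\end{document}
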